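\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{thmd}{Theorem D}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ntn}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\Nn}{\mathcal N}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Ss}{\mathcal S}
\newcommand{\Jj}{\mathcal J}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\coker}{\operatorname{coker}}
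\newcommand{\mm}[4]{\bigl(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\bigr)}

\title[Embedding Exel--Pardo algebras]{Embedding Exel--Pardo algebras in tensor powers of the Leavitt algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an algebraic Kirchberg embedding theorem. A simple Exel--Pardo algebra of a contracting action embeds in $L_2\otimes L_2$ whenever the limit space is one-dimensional and has totally disconnected singular set, although it then embeds in no Leavitt path algebra. We deduce that every stable UCT Kirchberg algebra is the completion of an algebraic Katsura algebra contained in $L_2\otimes L_2\otimes L_2$. We also find an obstruction to homomorphisms between algebraic Katsura algebras, and use it to show that the Kirchberg--Phillips theorem fails for them even up to homotopy.
\end{abstract}

\maketitle

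\section*{Introduction}

The $C^*$-algebras that Exel and Pardo \cite{EP} attach to self-similar actions on graphs include Nekrashevych's algebras of self-similar groups and Katsura's models \cite{Kat} of the UCT Kirchberg algebras. Their algebraic counterparts were defined in \cite{CEP} for finite graphs, and by Hazrat, Pask, Sierakowski and Sims \cite{HPSS} for row-finite graphs. Two theorems govern Kirchberg algebras: they all embed in $\Oo_2\cong\Oo_2\otimes\Oo_2$ \cite{KP}, and they are classified by $KK$-theory \cite{Phi}. This paper asks how much of each theorem survives for the algebraic models.

For the trivial group, that is, for Leavitt path algebras, a good deal survives. Brownlowe and S{\o}rensen \cite{BS} embedded the Leavitt path algebra of every countable graph in the Leavitt algebra $L_2$, and Nyland and Ortega \cite{NO} gave a groupoid version. Corti\~nas and Montero \cite{CM} classified purely infinite simple Leavitt path algebras of finite graphs up to homotopy by $K$-theory. Obstructions to embedding other algebras in $L_2$ appear in \cite{BHN,BS2}. For algebraic Katsura algebras, Corti\~nas \cite{Cor} has computed the class in bivariant algebraic $K$-theory $kk$. We know of no earlier embedding in a tensor power of $L_2$, even for the Katsura algebra of the binary odometer.

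Throughout, $K$ is an arbitrary field and $L_2=L_K(1,2)$. Section~1 recalls the algebra $L(G,E)$ of a self-similar action, and the limit space $\Jj$ and singular set $\Sigma\subseteq\Jj$ of a contracting one. Our main result is proved in Section~2.

\begin{thma}[Two factors suffice]
Adopt Notation~\ref{ntn}, and suppose that $L(G,E)$ is simple. If $\dim\Jj\le1$ and $\Sigma$ is totally disconnected, then there is a unital $^*$-embedding
\[L(G,E)\hookrightarrow L_2\otimes L_2.\]
\end{thma}

The conditions on $\Jj$ and $\Sigma$ hold for all contracting Katsura pairs, for groups generated by bounded automata, and for iterated monodromy groups of post-critically finite rational maps with nonempty Fatou set. The difficulty is that an element of $G$ may change infinitely many edges of a path, while an element of $L_2\otimes L_2$ acts on a bounded number of letters of two binary sequences. We regard those sequences as the tape of a reversible machine, as Belk and Bleak do in \cite{BB}, and build machines that simulate themselves. The idea of self-simulation comes from the fixed-point tilings of \cite{DRS}. The closest earlier result that we know is the construction by Callard and Salo \cite{CS} of a distorted element in Brin's group $2V$.

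In Section~3 we pass to infinite matrices. With one more tensor factor we reach every possible $K$-theory.

\begin{thmb}[Models of Kirchberg algebras]
Every stable UCT Kirchberg algebra is isomorphic to a Katsura $C^*$-algebra $\Oo_{A,B}$ such that, over every field, $\Oo^\alg_{A,B}$ is purely infinite simple and $^*$-embeds in $L_2\otimes L_2\otimes L_2$.
\end{thmb}

In Section~4 we prove that a finitely generated subalgebra of $L_2$ is either finite-dimensional or undistorted (Proposition~\ref{dich}). This shows that Theorem~A is sharp.

\begin{thmc}[One factor]
Adopt Notation~\ref{ntn}, and suppose that $L(G,E)$ is simple. Then $L(G,E)$ embeds in the Leavitt path algebra of some countable graph if and only if $\dim\Jj=0$.
\end{thmc}

Section~5 concerns classification. A cycle $\mu$ for a Katsura pair $(A,B)$ has a \emph{ratio} $|B_\mu|/A_\mu$, where $A_\mu$ and $B_\mu$ are the products of the matrix entries along $\mu$. Let $\Gamma(A,B)\le\QQ_{>0}$ be the group generated by the nonzero cycle ratios.

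\begin{thmd}[No homotopy classification]
Let $(A,B)$ and $(A',B')$ be finite Katsura pairs. Suppose that $(A,B)$ is contracting, that $A'$ is irreducible, and that $B'_{ij}\ne0$ whenever $A'_{ij}\neq0$. If $\Oo^\alg_{A,B}$ embeds in $\Oo^\alg_{A',B'}$ as a $K$-algebra, then every element of $\Gamma(A,B)$ has a positive power in $\Gamma(A',B')$.

In particular, for odd primes $p$ let $\Oo(p)$ be the algebraic Katsura algebra of $A=\mm p1p2$ and $B=\mm1111$. Each $\Oo(p)$ is purely infinite simple and $kk$-equivalent to $L_2$, and the corresponding $C^*$-algebra is $\Oo_2$. But every homomorphism from $\Oo(p)$ to $L_2$, or to $\Oo(q)$ with $q\ne p$, is zero. So no two of these algebras are homotopy equivalent.
\end{thmd}

We have not been able to prove a version of Theorem~A, with more tensor factors, for limit spaces of higher dimension. Theorem~D does not decide the algebraic Kirchberg--Phillips question for Leavitt path algebras themselves.

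\section{Contracting actions and their algebras}

This section fixes conventions and gives the examples to which Theorem~A applies. As in \cite{HPSS}, a path $\mu=\mu_1\cdots\mu_n$ satisfies $s(\mu_i)=r(\mu_{i+1})$. We write $g|_\mu$ for the value $\varphi(g,\mu)$ of the cocycle and call it a \emph{section} of $g$. Thus
\[g(\mu\nu)=(g\mu)(g|_\mu\nu),\qquad (gh)|_\mu=g|_{h\mu}h|_\mu,\qquad g|_{\mu\nu}=(g|_\mu)|_\nu .\]
We say that $g$ \emph{strongly fixes} $\mu$ if $g\mu=\mu$ and $g|_\mu=1$.

\begin{ntn}\label{ntn}
We fix a self-similar action, in the sense of \cite{EP,HPSS}, of a countable group $G$ on a finite graph $E$ that has no sources and in which every cycle has an entrance. We assume that the action is \emph{contracting}: there is a finite set $\Nn\subseteq G$ such that, for each $g\in G$, we have $g|_\mu\in\Nn$ for all sufficiently long $\mu$. After enlarging $\Nn$, we assume that it contains $1$ and is closed under inverses and sections.
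\end{ntn}

By \cite[Section~1.1]{HPSS}, the algebra $L(G,E)$ is the universal unital $^*$-algebra over $K$ generated by an $E$-family $\{p_v,s_e\}$ with $\sum_vp_v=1$ and a unitary representation $g\mapsto u^g$, subject to
\[u^gp_v=p_{gv}u^g,\qquad u^gs_e=s_{ge}u^{g|_e}.\]
It acts naturally on the $K$-valued functions on the infinite path space $E^\infty$.

\begin{defn}[cf.\ \cite{Nek}]
Let $\xi=\cdots\xi_2\xi_1$ and $\zeta=\cdots\zeta_2\zeta_1$ be left-infinite paths. A \emph{thread} from $\xi$ to $\zeta$ is a sequence $(g_m)_{m\ge0}$ in $G$, taking finitely many values, such that $g_m\xi_m=\zeta_m$ and $g_m|_{\xi_m}=g_{m-1}$ for $m\geq1$. Its \emph{end} is $g_0$. The \emph{limit space} $\Jj$ is the quotient of the space of left-infinite paths in which paths joined by a thread are identified. The \emph{singular set} $\Sigma$ consists of the classes of those $\xi$ that admit a thread from $\xi$ to $\xi$ with end different from $1$.
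\end{defn}

Threads can be composed and inverted termwise, and by contraction all their terms lie in $\Nn$. So the space of threads is compact, $\Jj$ is compact and metrisable, $\Sigma$ is closed, and a point of $\Jj$ has at most $|\Nn|$ preimages. The ends of the threads from $\xi$ to itself form a finite group, so $\Sigma$ is empty when $G$ is torsion-free.

\subsection{Katsura pairs}
A \emph{Katsura pair} consists of row-finite square integer matrices $A\ge0$ and $B$, where $A$ has no zero row and $B_{ij}=0$ whenever $A_{ij}=0$. Its graph has edges $e_{ijn}$ with range $i$ and source $j$, for $0\le n<A_{ij}$. An integer $m$ sends $e_{ijn}$ to $e_{ijn'}$ with section $m'$, where
\[mB_{ij}+n=m'A_{ij}+n'.\]
The Exel--Pardo algebra of this $\ZZ$-action is the algebraic Katsura algebra $\Oo^\alg_{A,B}$ \cite[Section~1.2]{HPSS}. The partial unitaries $u_i$ that represent $1\in\ZZ$ at the vertices satisfy
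\begin{equation}\label{BS}
u_{r(\mu)}^{A_\mu}s_\mu=s_\mu u_{s(\mu)}^{B_\mu}.
\end{equation}
We call a finite pair \emph{contracting} if all its cycle ratios are less than $1$. Then $B_\mu/A_\mu$ decays exponentially in $|\mu|$, and $m|_\mu-mB_\mu/A_\mu$ is bounded independently of $m$ and $\mu$. So the action is contracting.

\begin{lemma}
A contracting Katsura pair has $\dim\Jj\le1$ and $\Sigma=\emptyset$.
\end{lemma}
\begin{proof}
For a left-infinite path $\xi$ with $\xi_m=e_{ijn}$, put $(A_m,B_m,n_m)=(A_{ij},B_{ij},n)$. By exponential decay, the equations $A_m\theta_{m-1}=n_m+B_m\theta_m$ have a unique bounded real solution $\theta(\xi)$, whose terms depend continuously on $\xi$. Hence a thread from $\xi$ to $\zeta$ exists exactly when the two paths have the same vertices and $\theta(\xi)-\theta(\zeta)$ is integral, in which case this difference is the thread. So the vertices together with $\theta\bmod\ZZ$ embed $\Jj$ in an inverse limit of finite disjoint unions of groups
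\[\{\theta\in(\RR/\ZZ)^{m+1}:A_i\theta_{i-1}=B_i\theta_i\text{ for }1\le i\le m\}.\]
These groups are one-dimensional. Finally, $\ZZ$ is torsion-free.
\end{proof}

\begin{example}\label{ex}
For a self-similar group generated by a bounded automaton, such as the Grigorchuk group, only finitely many threads have nontrivial end and $\dim\Jj\le1$ \cite{BN}. For the iterated monodromy group of a post-critically finite rational map, $\Jj$ is the Julia set and $\Sigma$ lies in the post-critical set \cite[Chapter~6]{Nek}. If the Fatou set is nonempty, then $\Jj$ is nowhere dense in the sphere, so $\dim\Jj\le1$.
\end{example}

\subsection{Prefix replacements}
Let $C=\{0,1\}^\NN$ and $Y=C\times C$. A \emph{code} is a finite set of binary words whose cylinders partition $C$. Every nonempty finite set can be identified with a code. For a binary word $w$ put $w\cdot(y_1,y_2)=(wy_1,y_2)$.

Consider partial bijections of $Y$ given by finitely many rules
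\[(py_1,ry_2)\mapsto(qy_1,r'y_2)\]
with disjoint domains and disjoint ranges. Such a map determines the element $\sum s_qs_p^*\otimes s_{r'}s_r^*$ of $L_2\otimes L_2$. This assignment takes composites to products, inverses to adjoints and disjoint unions to sums. The bijections $Y\to Y$ of this form make up Brin's group $2V$ \cite{Bri}. Thompson's group $V$, which is finitely generated, sits inside it and acts on the first coordinate.

\section{Proof of Theorem A}

We prove the following statement, which does not assume simplicity.

\begin{thm}\label{main}
Adopt Notation~\ref{ntn}. If $\dim\Jj\le1$ and $\Sigma$ is totally disconnected, then there is a unital $^*$-homomorphism $L(G,E)\to L_2\otimes L_2$ that sends every generator to a prefix replacement.
\end{thm}

The odometer illustrates the strategy. We want $u\in2V$ that permutes the cylinders of a code $\{a_1,\dots,a_\ell\}$ cyclically, and whose first return map to $a_1\cdot Y$ is $u$ again. If $u=w_\ell\cdots w_1$ is a factorisation in $2V$, it suffices that $u(a_i\cdot y)=a_{i+1}\cdot w_i(y)$. So $u$ must execute its own factorisation, one letter at a time. Lemma~\ref{self} makes this possible by giving a factorisation whose spelling does not depend on the program being executed. Lemma~\ref{cut} finds room in a one-dimensional limit space to run such programs.

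An \emph{alphabet} is a finite set $\Ss$ of letters with formal inverses and a trivial letter $1$. An \emph{evaluation} is a map $\Ss\to2V$ that respects these. A \emph{program} $(\pi,\eta)$ consists of a bijection of codes $\pi\colon A\to A'$ and a function $\eta\colon A\to\Ss$.

\begin{lemma}[Self-simulation]\label{self}
Let $I$ and $I'$ be finite sets. There are an alphabet $\Ss$, distinct letters $z_j\in\Ss$ $(j\in I')$, and words $W_i$ $(i\in I)$ over $\Ss$ with the following property. Given any values in $V$ for the $z_j$, and any programs $(\pi_i,\eta_i)$ on codes $A_i$ with $|A_i|\ge2|\Ss|$, there is an evaluation extending these values under which
\begin{equation}\label{run}
W_i(a\cdot y)=\pi_i(a)\cdot\eta_i(a)(y)\qquad(i\in I,\ a\in A_i,\ y\in Y).
\end{equation}
\end{lemma}
\begin{proof}
For $f\in2V$ and a binary word $w$, let $f^w$ send $w\cdot y$ to $w\cdot f(y)$ and fix all other points. For each nonempty $w$ fix $x_w\in V$ with $x_w(0\cdot y)=w\cdot y$. Then $f^w=x_wf^0x_w^{-1}$ for every $f$, where the superscript $0$ is the one-letter word.

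Given codes $P$ and $Q$, say that $f$ has \emph{profile} $(P,Q)$ if it is given by rules $(py_1,ry_2)\mapsto(qy_1,r'y_2)$ with $p\in P$ and $q\in Q$. In that case $f^{-1}$ has profile $(Q,P)$, and $f^0$ has profile $(0P\cup\{1\},0Q\cup\{1\})$. The identity also has a profile.

\emph{The alphabet.} There are basic letters of two types. Those of type $V$ are the $z_j$, one letter for each member of a finite generating set of $V$, and seven further letters for each $i\in I$. Those of type $T$ are three letters for each $i\in I$. For each basic letter $s$ we add a letter $s^0$ of the same type, to be evaluated as the notation indicates. Adding inverses and $1$ gives alphabets $\Ss_V$ and $\Ss_T$. Put $\Ss=\Ss_V\cup\Ss_T$. Letters of type $V$ will take values in $V$.

For $*\in\{V,T\}$ fix a code $(t_s)_{s\in\Ss_*}$. Each $s^{t_s}$ is a conjugate of a letter by some $x_w$, and $x_w$ is a fixed word in the generators of $V$. So there is a fixed word $U_*$ over $\Ss$ that evaluates to $\prod_{s\in\Ss_*}s^{t_s}$, whatever values the remaining basic letters take. It satisfies
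\[U_*(t_s\cdot y)=t_s\cdot s(y).\]

\emph{Surjective programs.} For $\eta\colon A\to\Ss$ write $[\eta]$ for the map $a\cdot y\mapsto a\cdot\eta(a)(y)$. Suppose that $\eta$ maps $A$ onto $\Ss_*$. For each $s\in\Ss_*$ choose a code $(c_a)_{a\in\eta^{-1}(s)}$.

If $*=V$, define $\tau\in2V$ by
\[\tau(ay_1,y_2)=(t_{\eta(a)}y_1,\,c_ay_2).\]
It depends only on $\eta$ and has profile $(A,\{t_s\})$. Letters of type $V$ neither read nor change the second coordinate, so
\begin{equation}\label{typeV}
[\eta]=\tau^{-1}U_V\tau .
\end{equation}

If $*=T$, suppose that each $s\in\Ss_T$ has a value with profile $(P_s,Q_s)$. Define $x,x'\in V$ by
\[x(apy_1)=t_spc_ay_1,\qquad x'(aqy_1)=t_sqc_ay_1\qquad(s=\eta(a),\ p\in P_s,\ q\in Q_s).\]
If $(py_1,ry_2)\mapsto(qy_1,r'y_2)$ is a rule of $s=\eta(a)$, then $U_Tx$ sends $(apy_1,ry_2)$ to $(t_sqc_ay_1,r'y_2)$. Hence
\begin{equation}\label{typeT}
[\eta]=(x')^{-1}U_T\,x .
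\end{equation}

\emph{General programs.} We have $[\eta_i]=[\eta_i^V][\eta_i^T]$, where $\eta_i^*$ replaces the letters not of type $*$ by $1$. Moreover, every $\eta\colon A_i\to\Ss_*$ is a pointwise product of three surjections onto $\Ss_*$. To see this, choose disjoint sets $D,D'\subseteq A_i$ with bijections $\beta,\beta'$ onto $\Ss_*$. Use the triple $(\beta,\beta^{-1},\eta)$ on $D$, the triple $(\eta,\beta',(\beta')^{-1})$ on $D'$, and $(\eta,1,1)$ elsewhere, inverses being taken pointwise.

The right side of \eqref{run} is therefore the product of $\pi_i\in V$, three expressions \eqref{typeV} and three expressions \eqref{typeT}. Let $W_i$ be this product. Here the three letters of type $T$ reserved for $i$ stand for the maps $\tau$, and the seven letters of type $V$ stand for $\pi_i$ and the maps $x,x'$. The word $W_i$ does not depend on the programs.

The evaluation is not circular. First the programs determine all the maps $\tau$, and hence the values and profiles of all letters of type $T$. Then the programs and these profiles determine all the maps $x$ and $x'$.
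\end{proof}

Let $M\subseteq E^N$. A \emph{chain in $M$} from $\mu$ to $\nu$ is a sequence $g_1,\dots,g_t\in\Nn$ such that the paths $\mu,\ g_1\mu,\ \dots,\ g_t\cdots g_1\mu=\nu$ all lie in $M$. Its \emph{section} is $(g_t\cdots g_1)|_\mu$, and it is \emph{closed} if $\nu=\mu$. Chains divide $M$ into \emph{components}. The next lemma refines the description of dimension by partitions of levels that Nekrashevych gives in \cite{Nek2}.

\begin{lemma}\label{cut}
Assume the hypotheses of Theorem~\ref{main}, and fix $\ell\ge3$. For all large $N$ there is a function $h\colon E^N\to\{0,\dots,\ell\}$ such that, with $M_0=\{h<\ell\}$ and $M_1=\{h>0\}$,
\begin{enumerate}
\item $|h(g\mu)-h(\mu)|\le1$ for $g\in\Nn$;
\item every chain in $M_0$, and every chain in $M_1$, has section in $\Nn$;
\item every closed chain in $M_0\cap M_1$ has section $1$.
\end{enumerate}
If $\dim\Jj=0$, we may take $h=0$.
\end{lemma}
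\begin{proof}
Let $x\in\Jj$ have preimages $\xi^1,\dots,\xi^n$, and let $\xi^i_{[m]}$ be the suffix of $\xi^i$ of length $m$. The finite sets
\[\{g|_{\xi^i_{[m]}}:g\in\Nn,\ g\xi^i_{[m]}=\xi^j_{[m]}\}\]
decrease with $m$. By K\"onig's lemma, they eventually consist of ends of threads from $\xi^i$ to $\xi^j$. Choose $m=m(x)$ for which this holds for all $i,j$, and for which the $n$ suffixes are distinct. Let $U_x$ be the set of points all of whose preimages end in one of these suffixes. It is an open neighbourhood of $x$.

Call a subset of $\Jj$ \emph{good} if it is covered by pairwise disjoint open sets, each contained in some $U_x$. Call it \emph{very good} if these points $x$ can be taken outside $\Sigma$.

Since $\dim\Jj\le1$, every open cover has an open refinement consisting of two disjoint families. So $\Jj=U_0\cup U_1$ with $U_0,U_1$ open and good. Split $\Sigma$ into disjoint closed sets $\Sigma_i\subseteq U_i$, and replace $U_i$ by $U_i\setminus\Sigma_{1-i}$. Now $U_0\cap U_1$ misses $\Sigma$.

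Using $\dim\Jj\le1$ again, write $\Jj=O_0\sqcup\Theta\sqcup O_1$, where $O_i\supseteq\Jj\setminus U_{1-i}$ is open and $\Theta$ is closed of dimension at most $0$. Then $\Theta\subseteq U_0\cap U_1$, so $\Theta$ is very good. Choose an open neighbourhood $O$ of $\Theta$ whose closure is very good and lies in $U_0\cap U_1$. Choose a continuous $H\colon\Jj\to[0,1]$ equal to $i$ on the closed set $O_i\setminus O$, for $i=0,1$. The closures of $\{H<1\}$ and $\{H>0\}$ are good, and the closure of $\{0<H<1\}$ is very good. Each of these three compact sets is thus a finite disjoint union of compact pieces, each piece inside a suitable $U_x$.

The last $N-|E^0|$ edges of any $\mu\in E^N$ form a suffix of a left-infinite path. Let $x_\mu\in\Jj$ be the class of such a path, and put $h(\mu)=\lfloor\ell H(x_\mu)\rfloor$. As $N\to\infty$, the distance from $x_\mu$ to $x_{g\mu}$ tends to $0$ uniformly in $\mu$ and $g\in\Nn$, because any limit of the corresponding pairs of paths is joined by a thread. For large $N$ this gives (1).

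It also shows that along a chain in $M_0$, $M_1$ or $M_0\cap M_1$, the points $x_\mu$ stay in one piece, and so in one $U_x$. Take $N-|E^0|\ge m(x)$ for the finitely many $x$ involved. Then each path of the chain ends in exactly one $\xi^i_{[m]}$, and the section of each step is the end of a thread between the corresponding $\xi^i$. Composing these threads gives (2). When $x\notin\Sigma$ it gives (3).

If $\dim\Jj=0$, then $\Jj$ itself is good and we take $H=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{Step 1: finite subgroups.} Consider the pairs $(F,v)$ where $F\subseteq\Nn$ is a subgroup of $G$ fixing the vertex $v$. For $\omega\in vE^\infty$ let $F_\omega$ be the group of elements of $F$ that strongly fix some prefix of $\omega$. The set $T(F,v)$ of all these subgroups is closed under conjugation in $F$.

Identify the $F$-set $\bigsqcup_{H\in T(F,v)}F/H$ with a code. This gives a homomorphism $\sigma_{F,v}\colon F\to V$. Any action of $F$ that permutes the words of a code, and whose set of stabilisers is $T(F,v)$, is conjugate to $\sigma_{F,v}$ in $V$. Indeed, appending the words of a code to an orbit multiplies that orbit by any chosen positive integer.

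\emph{Step 2: the words.} Apply Lemma~\ref{self} with a word $W_{g,v}$ for each $(g,v)\in\Nn\times E^0$, and a word $W_{F,v}$ for each pair $(F,v)$. As letters $z_j$ take one letter for each $\sigma_{F,v}(f)$, which will have that value, and one letter $z_{F,v}$ for each $(F,v)$. Put $\kappa_{F,v}=W_{F,v}z_{F,v}$.

Choose $\ell\ge3$ such that every word $\kappa_{F,v}^{-1}W_{g,v}^{-1}W_{g',v'}\kappa_{F',v'}$ has length at most $\ell-2$. Take $N$ and $h$ from Lemma~\ref{cut}. Since every cycle has an entrance, we may assume that $|vE^N|\ge2|\Ss|$ for all $v$. Identify each $vE^N$ with a code.

\emph{Step 3: the programs.} Choose a base path in each component of $M_0$, of $M_1$ and of $M_0\cap M_1$. Let $Q$ be a component of $M_i$ with base $\mu_Q$. The sections of closed chains in $Q$ at $\mu_Q$ form a group $F_Q\subseteq\Nn$ that fixes $v_Q=s(\mu_Q)$. Write $\sigma_Q$ and $\kappa_Q$ for the data attached to $(F_Q,v_Q)$.

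For $\mu\in Q$ let $k_i(\mu)\in\Nn$ be the section of a chosen chain in $Q$ from $\mu_Q$ to $\mu$. If $\mu\in M_0\cap M_1$, we choose the chain to the base of its component in $M_0\cap M_1$ first, and then continue inside that component. For $g\in\Nn$ and $\mu,g\mu\in Q$ put
\[f_i(g,\mu)=k_i(g\mu)^{-1}\,g|_\mu\,k_i(\mu)\in F_Q .\]
By Lemma~\ref{cut}(3), $f_i(g,\mu)=1$ when $\mu,g\mu\in M_0\cap M_1$. Define the word
\[\gamma_i(\mu)=W_{k_i(\mu),v_Q}\,\kappa_Q .\]
For a component of $M_0\cap M_1$ with base $\nu$, pad $\gamma_0(\nu)^{-1}\gamma_1(\nu)$ with trivial letters to a word $w_1\cdots w_\ell$ with $w_1=w_\ell=1$. For $\mu$ in that component put $w(\mu)=w_1\cdots w_{h(\mu)}$.

For $g\in\Nn$ and $\mu\in E^N$ define
\[\eta(g,\mu)=\begin{cases}
\sigma_Q(f_0(g,\mu))&\text{if }0\in\{h(\mu),h(g\mu)\},\\
\sigma_Q(f_1(g,\mu))&\text{if }\ell\in\{h(\mu),h(g\mu)\},\\
w(g\mu)^{-1}w(\mu)&\text{otherwise,}
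\end{cases}\]
where $Q$ is the component of $\mu$ in $M_0$ or $M_1$ respectively. By Lemma~\ref{cut}(1), each $\eta(g,\mu)$ reduces to a single letter. The program for $W_{g,v}$ is the bijection $\mu\mapsto g\mu$ from $vE^N$ to $(gv)E^N$, together with $\eta(g,\cdot)$.

Under any evaluation that gives the letters $\sigma_{F,v}(f)$ their intended values,
\begin{equation}\label{cocycle}
\eta(g'g,\mu)=\eta(g',g\mu)\,\eta(g,\mu)\qquad\text{whenever }g,g',g'g\in\Nn .
\end{equation}
Indeed, $h$ takes at most two consecutive values on $\mu$, $g\mu$ and $g'g\mu$. If these lie in $\{0,1\}$, then the first formula for $\eta$ is valid for all three terms, because it agrees with the third when both heights are $1$. The case $\{\ell-1,\ell\}$ is symmetric. In the remaining cases the third formula telescopes.

Now fix $(F,v)$. Choose a representative $\bar\mu$ for each $F$-orbit in $vE^N$, and write $\mu=f_\mu\bar\mu$ with $f_\mu\in F$ and $f_{\bar\mu}=1$. The program for $W_{F,v}$ is the identity of $vE^N$ together with $\mu\mapsto\eta(f_\mu,\bar\mu)$. Once \eqref{run} holds, \eqref{cocycle} gives
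\begin{equation}\label{induced}
W_{F,v}^{-1}W_{f,v}W_{F,v}(\mu\cdot y)=(f\mu)\cdot\eta(f_{f\mu}^{-1}ff_\mu,\bar\mu)(y)\qquad(f\in F).
\end{equation}
The element $f'=f_{f\mu}^{-1}ff_\mu$ fixes $\bar\mu$. Choose $i$ with $\bar\mu\in M_i$, let $Q$ be its component, and put $k=k_i(\bar\mu)$. Then $\eta(f',\bar\mu)=\sigma_Q(k^{-1}f'|_{\bar\mu}k)$. So the right side of \eqref{induced} is an action of $F$ that is known before the other letters are evaluated, and it permutes the words of a code. Its stabilisers over $\bar\mu$ are the groups
\[\{f\in F:f\bar\mu=\bar\mu,\ k^{-1}f|_{\bar\mu}k\in(F_Q)_\omega\}=F_{\bar\mu(k\omega)}\qquad(\omega\in v_QE^\infty).\]
Its set of stabilisers is therefore $T(F,v)$. By Step~1 we can choose the value of $z_{F,v}$ in $V$ so that it conjugates this action to $\sigma_{F,v}$.

\emph{Step 4: the relations.} Take the evaluation that Lemma~\ref{self} provides for these programs and values, and regard all words as elements of $2V$. Let $Z=\bigsqcup_{v\in E^0}Z_v$, where each $Z_v$ is a copy of $Y$. For $g\in\Nn$ let $\rho(g)$ map $Z_v$ to $Z_{gv}$ by $W_{g,v}$. By \eqref{cocycle} and \eqref{induced},
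\begin{equation}\label{rho}
\rho(g')\rho(g)=\rho(g'g)\quad(g,g',g'g\in\Nn),\qquad W_{f,v}\,\kappa_{F,v}=\kappa_{F,v}\,\sigma_{F,v}(f)\quad(f\in F).
\end{equation}
View $\gamma_i(\mu)$ as a map $Y\to Z_{s(\mu)}$. If $\mu,g\mu\in Q\subseteq M_i$, then $k_i(g\mu)f_i(g,\mu)=g|_\mu k_i(\mu)$ is the section of a chain in $Q$, so it lies in $\Nn$. Hence \eqref{rho} gives
\begin{equation}\label{gamma}
\gamma_i(g\mu)\,\sigma_Q(f_i(g,\mu))=\rho(g|_\mu)\,\gamma_i(\mu).
\end{equation}
In particular $\gamma_0(\mu)^{-1}\gamma_1(\mu)$ is constant on each component of $M_0\cap M_1$, where it equals $w_1\cdots w_\ell$.

Put $c(\mu)=\gamma_0(\mu)$ if $h(\mu)=0$, put $c(\mu)=\gamma_1(\mu)$ if $h(\mu)=\ell$, and put $c(\mu)=\gamma_0(\mu)w(\mu)$ otherwise. Since $w_1=w_\ell=1$, we have $c=\gamma_0$ where $h\le1$ and $c=\gamma_1$ where $h\ge\ell-1$. In each of the three cases defining $\eta$, equation \eqref{gamma} now gives
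\[c(g\mu)\,\eta(g,\mu)=\rho(g|_\mu)\,c(\mu).\]
Define $S_\mu\colon Z_{s(\mu)}\to Z_{r(\mu)}$ by $S_\mu(z)=\mu\cdot c(\mu)^{-1}(z)$. The ranges of these injections partition $Z$, and
\begin{equation}\label{cov}
\rho(g)S_\mu=S_{g\mu}\,\rho(g|_\mu)\qquad(g\in\Nn,\ \mu\in E^N).
\end{equation}

\emph{Step 5: from $(\Nn,E^N)$ to $(G,E)$.} Composition defines $S_\lambda$ for $\lambda\in E^{jN}$. For $g\in G$, choose $j$ with $g|_\lambda\in\Nn$ for all $\lambda\in E^{jN}$, and define $\rho(g)$ by $\rho(g)S_\lambda=S_{g\lambda}\rho(g|_\lambda)$. By \eqref{cov} this does not depend on $j$. Taking $j$ large enough for $g$, $g'$ and $g'g$, we see from \eqref{rho} that $\rho$ is an action of $G$. By construction \eqref{cov} holds for all $g\in G$.

Let $Z'=\bigsqcup_{0\le|\alpha|<N}\{\alpha\}\times Z_{s(\alpha)}$, and set
\[g(\alpha,z)=(g\alpha,\rho(g|_\alpha)z),\qquad
S_e(\alpha,z)=\begin{cases}(e\alpha,z)&\text{if }|\alpha|<N-1,\\(r(e),S_{e\alpha}z)&\text{if }|\alpha|=N-1,\end{cases}\]
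where $S_e$ is defined when $r(\alpha)=s(e)$. The ranges of the $S_e$ with $r(e)=v$ partition $\{r(\alpha)=v\}$, and $gS_e=S_{ge}\,g|_e$. A code identifies $Z'$ with $Y$, and all these maps become prefix replacements. The universal property of $L(G,E)$ gives the homomorphism.
\end{proof}

\begin{proof}[Proof of Theorem A]
The homomorphism of Theorem~\ref{main} is unital, so it is injective when its domain is simple.
\end{proof}

\begin{remark}\label{rem}
(1) If $\dim\Jj=0$, take $h=0$. Then every $\eta(g,\mu)$ lies in $V$, so the whole construction acts on the first coordinate and the homomorphism lands in $L_2$.

(2) Recording which $S_e$ can be successively undone defines an equivariant surjection $Z'\to E^\infty$. So the kernel of the homomorphism acts as zero on functions on $E^\infty$. For the same reason, the R\"over--Nekrashevych group of any self-similar group satisfying the hypotheses of Theorem~\ref{main} embeds in $2V$.
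\end{remark}

\section{Proof of Theorem B}

We first realise arbitrary $K$-groups by Katsura pairs in which every quotient $B_{ij}/A_{ij}$ is $0$ or $\pm\frac12$. A single unitary supplied by Theorem~\ref{main} then represents all of these algebras. Row-finite matrices act on the right of the group $\ZZ^{(\NN)}$ of finitely supported rows.

\begin{lemma}\label{matrices}
For countable abelian groups $G_0$ and $G_1$ there is an infinite Katsura pair $(A,B)$ with $A$ irreducible such that
\begin{enumerate}
\item $I-A$ and $I-B$ are injective, with cokernels $G_0$ and $G_1$;
\item $A_{ij}=2|B_{ij}|$ whenever $B_{ij}\neq0$;
\item every row has an entry with $B_{ij}\ne0$ and an entry with $A_{ij}>0=B_{ij}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Every countable abelian group is the cokernel of an injective row-finite $\NN\times\NN$ matrix $T$. We can also make this matrix dominate any given row-finite matrix entrywise. Indeed, take a row-finite $Q\ge I+|T|$. Block row and column operations turn $\mm I00T$ into $\mm I{2Q}I{2Q+T}$. Adding $Q$ times the first block row to the second, and then $Q$ times the second to the first, makes all four blocks dominate $Q$.

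Choose such a matrix $T_1$ for $G_1$. After changing the signs of some of its rows, $B_1=I-T_1$ has no zero row. Put $D=I-2|B_1|$. Choose $T_0$ for $G_0$ so large that $R=T_0-3D$ is nonnegative, with $R_{ij}>0$ for $|i-j|\le1$. Let
\[A=\begin{pmatrix}2|B_1|&I\\R&4I\end{pmatrix},\qquad B=\begin{pmatrix}B_1&0\\0&2I\end{pmatrix}.\]
Then $I-B=T_1\oplus(-I)$, and block operations reduce $I-A$ to $I\oplus T_0$. The other properties are clear.
\end{proof}

\begin{proof}[Proof of Theorem B]
Apply Lemma~\ref{matrices} to the $K$-groups of the given algebra. By (2), a path that is fixed by $m\ne0$ with nonzero section has length at most $\log_2|m|$. So $m$ has finitely many minimal strongly fixed paths at each vertex, and it is slack at any vertex whose infinite paths it fixes. The graph is strongly connected and its cycles have entrances. By \cite[Section~3.1]{HPSS} and \cite[Theorems 4.5 and 4.7]{EPS}, both $\Oo^\alg_{A,B}$ and $\Oo_{A,B}$ are purely infinite simple.

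By \cite{Kat}, $\Oo_{A,B}$ is separable and nuclear, satisfies the UCT, and has
\[K_0=\coker(I-A)\oplus\ker(I-B),\qquad K_1=\coker(I-B)\oplus\ker(I-A).\]
It is nonunital, hence stable. So it is isomorphic to the given algebra \cite{Phi}.

It remains to construct a nonzero $^*$-homomorphism. For unitary matrices over $L_2^{\otimes3}$, write $U\sim U'$ if $U'=W^*UW$ for a rectangular unitary matrix $W$. Put $\Ind U=\mm0U10$. Let $\ZZ$ act on three loops at one vertex as follows: the generator swaps two of them with sections $0$ and $1$, and fixes the third with section $0$. This is a bounded automaton. By Example~\ref{ex} and Theorem~\ref{main}, there is a unitary $U_0\in L_2\otimes L_2\otimes1$ with $U_0\sim\Ind U_0\oplus1$.

Choose a unitary $U\in L_2\otimes L_2\otimes1$ with $U\sim U_0\oplus U_0^*$. The generators of the third tensor factor show that $U'\sim U'\oplus U'$ for every unitary matrix $U'$ over $L_2\otimes L_2\otimes1$. Hence
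\[U\sim U^*\qquad\text{and}\qquad U\sim\Ind U\oplus1 .\]

Fix a vertex $i$, and write $\bar e$ and $m(e)$ for the image and the section of $1\in\ZZ$ at an edge $e$. Consider the matrix indexed by the edges with range $i$ that has $U^{m(e)}$ in position $(\bar e,e)$ and zeros elsewhere. By (2) and (3), it is a direct sum of at least one block $\Ind U^{\pm1}$ and at least one block $1$. So it is equivalent to $U$. That is, there is a unitary row $(w_e)_{r(e)=i}$ with $Uw_e=w_{\bar e}U^{m(e)}$.

Choose isometries $t_i\in L_2^{\otimes3}$ with mutually orthogonal ranges. The assignments
\[p_i\mapsto t_it_i^*,\qquad u_i\mapsto t_iUt_i^*,\qquad s_e\mapsto t_{r(e)}w_et_{s(e)}^*\]
satisfy the relations of $\Oo^\alg_{A,B}$. The resulting homomorphism is injective by simplicity.
\end{proof}

\section{Proof of Theorem C}

Infinite cyclic subgroups of $V$ are undistorted \cite{Ble}. In this section we prove a linear analogue for finitely generated subalgebras, using the first-passage decomposition familiar from pushdown automata. We allow coefficients in a product of fields, because Section~5 needs them.

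\begin{ntn}\label{Lam}
Let $\Lambda$ be a $\ZZ$-graded $K$-algebra with an involution that reverses degrees. Assume that it is generated as a $^*$-algebra by
\begin{itemize}
\item a Cuntz--Krieger family $\{p_v,s_e\}$ for a finite graph without sources, with $\sum_vp_v=1$ and $\deg s_e=1$, and
\item a $^*$-subalgebra $F=\bigoplus_vF_v$ of degree $0$, where $F_v$ is a field with unit $p_v$.
\end{itemize}
Put $X_k=\sum_{|\mu|=k}s_\mu F$, and assume that $FX_k\subseteq X_k$. Let $P=\bigoplus_{k\ge0}X_k$. The \emph{level} $\lev(a)$ of $a\in\Lambda$ is the least $n$ such that $a\in\sum_{j,k\le n}X_jX_k^*$.
\end{ntn}

The basic example is $\Lambda=L_2$ with $F=K$. In general $P$ is a subalgebra, and
\[\lev(a+b)\le\max\{\lev a,\lev b\},\qquad\lev(ab)\le\lev a+\lev b,\qquad\lev(a^*)=\lev a .\]
Also $aX_k\subseteq P$ whenever $k\ge\lev a$.

\begin{prop}\label{dich}
Let $W$ be a finite subset of $\Lambda$. Suppose that the greatest level of a product of $m$ elements of $W$ is $o(m)$. Then there is $k$ such that every element $a$ of the algebra generated by $W$ satisfies
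\[aX_k\subseteq X_0\oplus\dots\oplus X_{2k}.\]
\end{prop}
\begin{proof}
For a word $w$ in the letters $W$, let $\bar w\in\Lambda$ be its product. We claim that there is $k$ with $\bar wX_k\subseteq P$ for all $w$. This suffices. Indeed, the claim also applies to the set of adjoints of $W$, and we may use the same $k$. Then $a^*=\sum_{|\mu|=k}a^*s_\mu s_\mu^*$ has no components of degree less than $-k$. So $a$ has none of degree greater than $k$, and the conclusion follows.

For $x\in P$ let $\ord(x)$ be the least length of a word $w$ with $\bar wx\notin P$, and put $n(k)=\min_{x\in X_k}\ord(x)$. Since $X_{k+1}=X_kX_1$, the function $n$ is nondecreasing. If the claim fails, every $n(k)$ is finite. We will show that then $n(k+1)\le n(k)+c$ for a constant $c$ and all large $k$. This gives products of $O(k)$ elements of $W$ of level greater than $k$, contrary to hypothesis.

Choose $r\ge1$ bounding the levels of the elements of $W$, and put $M=X_0\oplus\dots\oplus X_{r-1}$. For $x\in P$ define $R(x,w)\in M$ and $R'(x,w)\in\bigoplus_{j\ge r}X_j$ recursively by
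\[x=R(x,\emptyset)+R'(x,\emptyset),\qquad aR'(x,w)=R(x,aw)+R'(x,aw)\quad(a\in W).\]
Both are right $F$-linear in $x$. By induction on the length of $w$,
\begin{equation}\label{passage}
\bar wx=R'(x,w)+\sum_{w=w''w'}\bar w''R(x,w').
\end{equation}

Let $\mathbb F$ be the free group on $W$, and let $\deg\colon\mathbb F\to\ZZ$ send each letter to $1$. Give $\mathbb F$ a bi-invariant total order that compares degrees first. For a right $F$-module $H$, let $H((\mathbb F))$ be the group of series $\sum_gh_gg$ with well-ordered support. By the Malcev--Neumann theorem \cite{Neu}, $\Delta=F((\mathbb F))$ is a finite product of division rings. Since $M$ is finitely generated over $F$, the right $\Delta$-module $M((\mathbb F))$ has finite length. For $x\in P$ put
\[R(x)=\sum_wR(x,w)\,w\in M((\mathbb F)),\qquad\Phi(x)=\sum_w(\bar wx+P)\,w\in(\Lambda/P)((\mathbb F)).\]
The least degree occurring in $\Phi(x)$ is $\ord(x)$.

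For $y\in P$ define an additive map on $M((\mathbb F))$ by
\[\Psi_y\Big(\sum_gm_gg\Big)=\sum_g\Phi(m_gy)\,g .\]
This makes sense because a product of two well-ordered subsets of $\mathbb F$ is well-ordered, and each of its elements has only finitely many factorisations. Multiplying \eqref{passage} on the right by $y$ gives $\Psi_y(R(x))=\Phi(xy)$. So for $d=\sum_gd_gg\in\Delta$,
\begin{equation}\label{Psi}
\Psi_y(R(x)d)=\sum_g\Phi(xd_gy)\,g .
\end{equation}

The submodules $\sum_{j\ge k}R(X_j)\Delta$ decrease with $k$, so those for some $k_0$ and $k_0+1$ coincide. For each $\mu$ of length $k_0$ there is therefore a finite sum
\[R(s_\mu)=\sum_{|\nu|>k_0}R(s_\nu)\,d^{\mu\nu},\qquad d^{\mu\nu}\in\Delta .\]
Choose $c$ such that these finitely many series $d^{\mu\nu}$ are supported in degrees at least $-c$.

Let $k\ge k_0$. Since $X_k=\sum_{|\mu|=k_0}s_\mu X_{k-k_0}$, we have $n(k)=\ord(s_\mu y)$ for some such $\mu$ and some $y\in X_{k-k_0}$. By \eqref{Psi},
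\[\Phi(s_\mu y)=\sum_{\nu}\sum_g\Phi(s_\nu d^{\mu\nu}_gy)\,g .\]
So some $s_\nu d_g^{\mu\nu}y$ has order at most $n(k)+c$. This element lies in $X_{k'}$ for some $k'>k$. Hence $n(k+1)\le n(k')\le n(k)+c$.
\end{proof}

Contraction produces exactly the distortion that the proposition requires.

\begin{lemma}\label{log}
Let $\phi$ be an algebra homomorphism from the Exel--Pardo algebra of a contracting action on a finite graph into $\Lambda$. Then $\lev\phi(u^g)=O(\log m)$ uniformly for $g\in\Nn^m$.
\end{lemma}
\begin{proof}
Choose $j_0$ such that the sections of elements of $\Nn^2$ along paths of length $j_0$ lie in $\Nn$. Such sections of elements of $\Nn^{2m}$ then lie in $\Nn^m$. So for $g\in\Nn^m$ and $j=j_0\lceil\log_2m\rceil$,
\[u^g=\sum_{|\mu|=j}s_{g\mu}u^{g|_\mu}s_\mu^*\qquad\text{with all }g|_\mu\in\Nn .\]
Each summand is a product of $O(j)$ elements of a fixed finite set.
\end{proof}

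\begin{proof}[Proof of Theorem C]
If $\dim\Jj=0$, use Remark~\ref{rem}(1).

Conversely, suppose that $L(G,E)$ embeds in the Leavitt path algebra of a countable graph. By \cite{BS} there is an embedding $\phi$ in $L_2$. By Lemma~\ref{log}, Proposition~\ref{dich} applies to $W=\{\phi(u^g):g\in\Nn\}$ with $F=K$. An element $a\in L_2$ is determined by its action on $X_k$. So the $u^g$ with $g\in\Nn$ generate an algebra of some finite dimension $n$. Letting it act on indicator functions of cylinders, we see that every orbit of $\langle\Nn\rangle$ on finite paths has at most $n$ elements.

For each $m$, the $\langle\Nn\rangle$-orbit of the suffix of length $m$ is a locally constant function on $\Jj$. The paths lying over a connected subset of $\Jj$ therefore have at most $n$ suffixes of each length, so there are at most $n$ such paths. Thus connected subsets of $\Jj$ are points, and $\dim\Jj=0$.
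\end{proof}

\section{Proof of Theorem D}

We apply Proposition~\ref{dich} to a localisation of the target algebra. It shows that the image of a distorted unitary is algebraic over the vertex unitaries of the target. Comparing the degrees of these algebraic relations then gives the obstruction.

\begin{lemma}\label{ore}
Let $(A',B')$ be a finite Katsura pair with $B'_{ij}\ne0$ whenever $A'_{ij}\ne0$. Then $\Oo^\alg_{A',B'}$ embeds in an algebra $\Lambda$ as in Notation~\ref{Lam}, with the same $p_v$ and $s_e$, in which $F_v$ is the rational function field $K(u_v)$.
\end{lemma}
\begin{proof}
No nonzero integer strongly fixes a path, so the powers of each $u_v$ are linearly independent \cite[Section~4]{HPSS}. Let $D=\bigoplus_vK[u_v^{\pm1}]$, and let $D^\circ$ be its set of non-zero-divisors.

A nonzero Laurent polynomial in $z$ divides a nonzero Laurent polynomial in $z^n$, for any $n\ne0$. So by \eqref{BS}, for $d\in D^\circ$ and $x\in\{s_e,s_e^*\}$ there is $d'\in D^\circ$ with $xd'\in dDx$. Hence $D^\circ$ satisfies the right Ore condition.

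Suppose that $xd=0$ with $x\ne0$ and $d\in D^\circ$. For some long path $\lambda$, the element $xs_\lambda$ is nonzero and lies in the torsion-free module $\bigoplus_\mu s_\mu D$. The Ore condition gives $d'\in D^\circ$ with $xs_\lambda d'=0$, a contradiction. The involution gives the same two facts on the left. So the Ore localisation $\Lambda$ at $D^\circ$ contains $\Oo^\alg_{A',B'}$ and inherits its grading and involution. The inclusions $s_ed'\in dDs_e$ show that $FX_1\subseteq X_1$.
\end{proof}

\begin{proof}[Proof of Theorem D]
Let $\phi\colon\Oo^\alg_{A,B}\to\Lambda$ be the given embedding followed by that of Lemma~\ref{ore}. Fix a cycle $\mu$ at a vertex $i$ with $B_\mu\ne0$, and put
\[a=A_\mu,\qquad b=B_\mu,\qquad q=\phi(p_i),\qquad U=\phi(u_i),\qquad S=\phi(s_\mu).\]
It suffices to show that a positive power of $|b|/a$ lies in $\Gamma'=\Gamma(A',B')$. Since $0<|b|<a$, the $\ZZ$-orbit of $\mu^\infty$ is infinite. So $u_i$, and hence $U$, is transcendental over $K$.

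We may assume that $\Nn$ contains the generator of $\ZZ$. By Lemma~\ref{log} and Proposition~\ref{dich} with $W=\{q,U\}$, there is $k$ such that $M=\sum_{m\ge0}U^mqX_k$ has finite length as a right $F$-module. It generates $q\Lambda$ as a right $\Lambda$-module.

Regard $q\Lambda$ as a $K[U]$--$F$-bimodule, and note that $U$ acts bijectively on it. A simple subquotient of finite $F$-length is a field $K(z,\xi)$, finite over $K(z)=F_v$ for some $v$, on which $U$ acts as $\xi$. If $\xi$ is transcendental over $K$, define the \emph{slope} of this subquotient to be
\[[K(z,\xi):K(\xi)]\big/[K(z,\xi):K(z)]\in\QQ_{>0}.\]
Restricting scalars from $z$ to $z^n$ divides all slopes by $|n|$. Replacing $U$ by $U^n$ multiplies them by $|n|$. Let $\Omega$ be the set of slopes of $q\Lambda$. If $M$ had no slopes, then a nonzero polynomial in $U$ would annihilate $M$, and hence $q$. So $\Omega\neq\emptyset$.

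Let $H\subseteq q\Lambda$ be a sub-bimodule of finite $F$-length, and let $e$ be an edge of the target graph. By \eqref{BS}, right multiplication by $s_e$ intertwines $u_{r(e)}^{A'_e}$ with $u_{s(e)}^{B'_e}$, and it commutes with $U$. So $Hs_eF$ has finite $F$-length, and each of its slopes is $|B_e'|/A'_e$ times a slope of $H$. The same holds for $Hs_e^*F$ with the reciprocal factor.

The bimodule $q\Lambda$ is the sum of the bimodules $Ms_\lambda Fs_\nu^*F$, over all paths $\lambda$ and $\nu$. Since $A'$ is irreducible, the numbers $|B'_\lambda|/A'_\lambda$ lie in finitely many cosets of $\Gamma'$. The bimodule $M$ has finitely many slopes. Therefore $\Omega$ lies in finitely many cosets of $\Gamma'$.

Left multiplication by $S$ is an injective right $F$-linear map $q\Lambda\to q\Lambda$, and $U^aS=SU^b$. Hence $|b|\,\Omega\subseteq a\,\Omega$. For $\omega\in\Omega$, all the numbers $(|b|/a)^n\omega$ thus lie in $\Omega$, and two of them lie in the same coset of $\Gamma'$. This proves the first assertion.

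The pair defining $\Oo(p)$ is contracting, and its cycle ratios generate the group $\langle2,p\rangle$. No nonzero integer strongly fixes a finite path or fixes an infinite one. So $\Oo(p)$ and its $C^*$-algebra are purely infinite simple, by the results cited in the proof of Theorem~B. We have $\det(I-A)=\det(I-B)=-1$, so the $C^*$-algebra has trivial $K$-theory and is $\Oo_2$. By \cite{Cor}, the class of $\Oo(p)$ in $kk$ is the cone of a block triangular map with diagonal blocks $I-A^t$ and $I-B^t$. This class is therefore zero, as is that of $L_2$.

A nonzero homomorphism out of $\Oo(p)$ is injective. If $p'\ne p$ is an odd prime, then no positive power of $p$ lies in $\langle2,p'\rangle$. So every homomorphism $\Oo(p)\to\Oo(p')$ is zero. The algebra $L_2$ embeds in the Katsura algebra of the $1\times1$ pair $(2,1)$, whose cycle ratios generate $\langle2\rangle$. So every homomorphism $\Oo(p)\to L_2$ is zero as well.

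Finally, an idempotent of a polynomial ring $R[t]$ that vanishes at $t=0$ or at $t=1$ is zero. So the identity map of a nonzero unital algebra is not polynomially homotopic to zero, and a zero map cannot be a homotopy equivalence.
\end{proof}

\begin{remark}
Matrix rings over a unital purely infinite simple algebra embed in that algebra. So the homomorphisms in Theorem~D still vanish when the target is replaced by a ring of finite matrices over it.
\end{remark}

\end{document}
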